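\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ca}{\mathsf C}

\title{A direct solution of the global Riemann--Hilbert problem of two-dimensional inverse scattering by integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lakshtanov, Novikov and Vainberg reduced fixed-energy inverse scattering in the plane, with Faddeev exceptional points allowed, to an integral equation on the boundary of an annulus. We give a short self-contained proof of their theorem. It replaces the generalized Cauchy formula of Vekua by the ordinary Cauchy formula and one application of Fubini's theorem. The jump relation behind the equation and its generic solvability also receive shorter proofs.
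\end{abstract}

\section{Introduction}

Let $E>0$ be fixed. Our starting point is the Schr\"odinger equation
\begin{equation}\label{schr}
-\Delta\psi+v\psi=E\psi,\qquad x\in\R^2,
\end{equation}
in which
\begin{equation}\label{pot}
v\in L^\infty(\R^2)\ \text{ is real and vanishes outside a bounded domain } D.
\end{equation}

\begin{problem}\label{pr1}
Reconstruct $v$ from its scattering data at the single energy $E$.
\end{problem}

Here the data are the Faddeev amplitudes $h,b$ of section \ref{s2}. For their relation to the classical amplitude and to the Dirichlet-to-Neumann map, see \cite[section 2.5]{LNV}. For uniqueness results, see \cite{B}, \cite{CW}, \cite{Fe}.

The treatment of problem \ref{pr1} by Riemann--Hilbert and $\dbar$-problems was developed in \cite{GM}, \cite{N}, following \cite{M}. Its basic form requires that the Faddeev solutions \cite{Fa} have no exceptional points. Lakshtanov, Novikov and Vainberg \cite{LNV}, building on \cite[section 8]{N}, removed this requirement. They enclose the exceptional points in an annulus $\Lambda$ and use the classical scattering solutions there, which gives a Riemann--Hilbert problem with a jump $K$ on $\partial\Lambda$. Their main theorem \cite[theorem 4.1]{LNV} expresses any solution of this problem through $K$ and gives a linear integral equation for $K$.

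The proof in \cite{LNV} rests on the generalized Cauchy formula \cite[chapter 3, (10.6)]{V}. That formula is derived from Green's identity for the adjoint equation, the fundamental kernels of the adjoint equation, and a reciprocity law between the two sets of kernels. To pass to the boundary, \cite{LNV} also uses estimates for the regular parts of the kernels and the jump formulas for Cauchy integrals.

We prove the same theorem without any of these tools; see theorem \ref{main}. Let $\mu'$ be the normalized solution of the Riemann--Hilbert problem, and let $e+F$ be the expression claimed for it. With $S$ the integral operator of the $\dbar$-equation and $\Ca$ the Cauchy integral, the proof consists of the identities
\[
\mu'-S\mu'=1+\Ca K,\qquad e-Se=1,\qquad F-SF=\Ca K .
\]
The first is Cauchy's formula, the second is the definition of $e$, and the third is Fubini's theorem. Since $\Id-S$ is injective, $\mu'=e+F$. The bound that justifies Fubini's theorem also gives the boundary values. The only estimate needed for the kernels is $O(|\zeta-\lambda|^{-1})$, and we prove it together with their existence.

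The closest earlier argument is that of Lakshtanov and Vainberg \cite{LV}, and the first identity above is theirs. They use it to bypass the generalized Cauchy formula, but arrive at a different equation, for a function on the whole plane. They do not obtain the formula and the contour equation of \cite{LNV}. Our construction of the kernels is a condensed form of the classical one, based on the similarity principle \cite{Be}, \cite[chapter 3]{V}. The use of $\Id-S$ to pass to holomorphic functions is also classical.

We shorten the two results that accompany the theorem in \cite{LNV} as well. The jump relation is obtained from a single residue computation (proposition \ref{direct}). Generic solvability is obtained from the analyticity of inversion in a real Banach algebra, with no auxiliary complexified systems (proposition \ref{generic}).

The theorem and its proof occupy subsection \ref{s41} and section \ref{s6}. They do not depend on sections \ref{s5} and \ref{s7}, or on the facts quoted in subsection \ref{s22}. References to \cite{LNV} follow its arXiv version.

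\section{Preliminaries on direct scattering}\label{s2}

\subsection{Scattering functions}
For $\lambda\in\C\setminus0$ put
\[
k(\lambda)=\frac{\sqrt E}{2}\Bigl(\lambda+\frac1\lambda,\ \frac i\lambda-i\lambda\Bigr),\qquad \lambda^*=-1/\overline\lambda .
\]
Then $k(\lambda)^2=E$, $k(\lambda^*)=-\overline{k(\lambda)}$ and $2|\Re k(\lambda)|=\sqrt E\,(|\lambda|+|\lambda|^{-1})$. The outgoing Green function and, for $|\lambda|\ne1$, the Faddeev Green function are
\[
G^+(x)=-\frac1{4\pi^2}\int_{\R^2}\frac{e^{i\xi x}\,d\xi}{\xi^2-E-i0},\qquad
G(x,\lambda)=-\frac{e^{ik(\lambda)x}}{4\pi^2}\int_{\R^2}\frac{e^{i\xi x}\,d\xi}{\xi^2+2k(\lambda)\xi}.
\]
Let $G^+v$ and $G(\lambda)v$ denote multiplication by $v$ followed by convolution with these functions. We let them act in $C(B)$, where $B\supset D$ is any closed disc. The classical and Faddeev solutions of (\ref{schr}) are defined by
\begin{equation}\label{LS}
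(\Id-G^+v)\psi^+(\cdot,\lambda)=e^{ik(\lambda)\,\cdot},\qquad
(\Id-G(\lambda)v)\psi(\cdot,\lambda)=e^{ik(\lambda)\,\cdot}.
\end{equation}
The point $\lambda$ is \emph{exceptional} if $\Id-G(\lambda)v$ is not invertible. For other $\lambda$, and $\zeta\neq0$, we set
\begin{equation}\label{hb}
h(\lambda,\zeta)=\frac1{4\pi^2}\int_D e^{-ik(\zeta)y}v(y)\psi(y,\lambda)\,dy,\qquad b(\lambda)=\pi h(\lambda,\lambda^*).
\end{equation}

\subsection{Two known facts}\label{s22}
First, under (\ref{pot}) the operator $\Id-G^+v$ is invertible; see \cite{A}, \cite{Ka}. Second, by \cite[(3.16)--(3.18)]{N}, there is a constant $c_0$ such that
\[
|e^{-ik(\lambda)x}G(x,\lambda)|\le c_0|x|^{-1/2}|\Re k(\lambda)|^{-1/2}.
\]
Let $\|v\|_\infty\le q$. In the equation for $e^{-ik(\lambda)x}\psi$, the integral operator then has $L^\infty$ norm at most
\begin{equation}\label{M}
M(\lambda)=c_1|\Re k(\lambda)|^{-1/2},\qquad c_1=c_0q\max_x\int_D|x-y|^{-1/2}dy .
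\end{equation}
Put $\rho_1=\max(c_1^4-E,0)^{1/2}$. Since $|\Re k|^2=E+|\Im k|^2$, we have $M(\lambda)<1$ when $|\Im k(\lambda)|>\rho_1$, so such $\lambda$ are not exceptional.

\section{The global Riemann--Hilbert problem}\label{s3}

For $\rho>0$ let
\[
\Lambda=\{\lambda:|\Im k(\lambda)|<\rho\}=\{\tau^{-1}<|\lambda|<\tau\},\qquad \Lambda^-=(\C\setminus0)\setminus\Lambda,
\]
and let $\Gamma=\partial\Lambda$ be positively oriented. Let $W$ be a measurable function on $\Gamma\times\Gamma$ with
\begin{equation}\label{Wcond}
\sup_{\lambda\in\Gamma}\|W(\lambda,\cdot)\|_{L^2(\Gamma)}<\infty .
\end{equation}
The kernel $W$ of \cite{LNV} has only logarithmic singularities and satisfies (\ref{Wcond}). The following is \cite[problem 3.2]{LNV}; the point $x\in\R^2$ is fixed, and $\dbar=\partial/\partial\overline\lambda$ is taken in the sense of distributions.

\begin{problem}\label{RH}
For arbitrary data $h$ on $\Gamma\times\Gamma$ and $b$ on $\Lambda^-$, find continuous functions $\psi^+$ on $\Lambda\cup\Gamma$ and $\psi$ on $\Lambda^-$ such that:
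\begin{enumerate}
\item $\psi^+$ is holomorphic in $\Lambda$;
\item $e^{-ik(\lambda)x}\psi(\lambda)\to1$ as $\lambda\to0,\infty$, $\ \psi(\lambda^*)=\overline{\psi(\lambda)}$, and
\begin{equation}\label{dbarpsi}
\dbar\psi=\frac{\sgn(|\lambda|-1)}{\overline\lambda}\,b\,\overline\psi\quad\text{in }\Lambda^-\setminus\Gamma;
\end{equation}
\item for $\lambda\in\Gamma$,
\begin{equation}\label{jump}
\psi(\lambda)=\psi^+(\lambda)+\int_\Gamma W(\lambda,\zeta)h(\lambda,\zeta)\psi^+(\zeta)\,d\zeta .
\end{equation}
\end{enumerate}
\end{problem}

Put $u=b/\overline\lambda$ on $\Lambda^-$ and $u=0$ on $\Lambda$. Let $L_{p,2}$ be the space with the norm
\[
\|u\|_{p,2}=\|wu\|_{L^p(\C)},\qquad w(\lambda)=\max(1,|\lambda|)^{2-4/p}.
\]
The substitution $\lambda\to1/\lambda$ shows that this norm is equivalent to the one in \cite{LNV}, \cite{V}.

For $|\lambda|>1$, let $\gamma_\lambda$ be the path that goes radially from $\lambda^*$ to $-\lambda/|\lambda|$, then counterclockwise along the unit circle to $\lambda/|\lambda|$, and then radially to $\lambda$. For $|\lambda|<1$ put $\gamma_\lambda=\gamma_{\lambda^*}$. Define
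\begin{equation}\label{W0}
W_0(\lambda,\zeta)=\frac1{2i\zeta}\int_{\gamma_\lambda}\frac{d\eta}{\zeta-\eta},\qquad\lambda,\zeta\in\Gamma .
\end{equation}
This kernel is $O(1+|\ln|\zeta-\lambda||+|\ln|\zeta-\lambda^*||)$, so it satisfies (\ref{Wcond}).

\begin{proposition}\label{direct}
Assume (\ref{pot}), and assume that $\Lambda^-$ contains no exceptional points, as is the case for $\rho>\rho_1$. Then, for each $x$, the functions (\ref{LS}) solve problem \ref{RH} with the data (\ref{hb}) and $W=W_0$. Moreover, $h\in C(\Gamma\times\Gamma)$ and $u\in L_{p,2}$ for $2<p<4$.
\end{proposition}

The proof is in section \ref{s5}.

\begin{remark}\rm
This is \cite[lemma 3.1 and proposition 3.1]{LNV} with two corrections. The factor $\pi$ in (\ref{hb}) is omitted there; it is present in \cite{LV}. Also, the term $\zeta\ln w_2$ in the kernel of \cite{LNV}, where $w_2=(1+\overline\lambda\zeta)/(1+\overline\lambda\zeta/|\lambda|)$, should read $-\zeta^{-1}\ln w_2$. Indeed, the printed term makes $\int_\Gamma W\,d\zeta$ depend on $\arg\lambda$, whereas this integral should equal $4\pi^2(G-G^+)|_{x=0}=2\pi|\ln|\lambda||+\pi^2i$; see lemma \ref{green}. The corrected kernel differs from $W_0$ by a multiple of $1/\zeta$, which contributes nothing to (\ref{jump}) for the data (\ref{hb}). The results of section \ref{s4} allow any $W$ satisfying (\ref{Wcond}), so they cover both versions.
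\end{remark}

\section{Integral equations for problem \ref{RH}}\label{s4}

\subsection{The formula and the equation}\label{s41}
Given a solution of problem \ref{RH}, put $\mu^+=e^{-ik(\lambda)x}\psi^+$ and $\mu=e^{-ik(\lambda)x}\psi$, with $\mu(0)=1$. Let $\mu'$ be equal to $\mu^+$ in $\Lambda$ and to $\mu$ outside, and let
\begin{gather*}
K=\mu^+-\mu\quad\text{on }\Gamma,\\
r(\lambda)=\sgn(|\lambda|-1)\,e^{-2i\Re k(\lambda)x}u(\lambda),\\
R(\lambda,\zeta)=e^{i(k(\zeta)-k(\lambda))x}\,W(\lambda,\zeta)h(\lambda,\zeta).
\end{gather*}
In this notation the conditions of problem \ref{RH} give
\begin{gather}
\dbar\mu'=r\overline{\mu'}\quad\text{off }\Gamma\cup\{0\},\qquad\mu'(\infty)=1,\label{dbarmu}\\
K(\lambda)+\int_\Gamma R(\lambda,\lambda')\mu^+(\lambda')\,d\lambda'=0,\qquad\lambda\in\Gamma.\label{jumpmu}
\end{gather}
With $dA$ the area measure, define
\[
Ta(\lambda)=\frac1\pi\int_\C\frac{a(\eta)}{\lambda-\eta}\,dA(\eta),\qquad Sf=T(r\overline f).
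\]
The operator $S$ is antilinear, and on functions of $(\lambda,\zeta)$ it acts in $\lambda$. The functions $e(\lambda)$ and $X_j(\lambda,\zeta)$ of \cite{LNV} are defined by
\begin{equation}\label{eX}
e=1+Se,\qquad X_1=\frac1{2(\zeta-\lambda)}+SX_1,\qquad X_2=\frac1{2i(\zeta-\lambda)}+SX_2,
\end{equation}
and the fundamental kernels are $\Omega_1=X_1+iX_2$ and $\Omega_2=X_1-iX_2$. The next lemma shows that these definitions make sense. We write $\Ch=\C\cup\{\infty\}$.

\begin{lemma}\label{kern}
Let $r\in L_{p,2}$, $p>2$.
\begin{enumerate}
\item[(a)] If $f=Sf$ almost everywhere, the integral being absolutely convergent, then $f=0$ almost everywhere.
\item[(b)] Equations (\ref{eX}) have solutions such that $e\in C(\Ch)$ and $X_j$ is continuous for $\lambda\ne\zeta$. They satisfy
\begin{equation}\label{bound}
|e|\le c,\qquad |X_j(\lambda,\zeta)|\le c\,|\zeta-\lambda|^{-1},
\end{equation}
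where $c$ depends only on $p$ and a bound for $\|r\|_{p,2}$.
\end{enumerate}
\end{lemma}

By (a), these are the only solutions of (\ref{eX}).

\begin{theorem}[{\cite[theorem 4.1]{LNV}}]\label{main}
Let $u\in L_{p,2}$ for some $p>2$, and let $h\in C(\Gamma\times\Gamma)$. Then every solution of problem \ref{RH} satisfies, for $\lambda\in\C\setminus\Gamma$,
\begin{equation}\label{repr}
\mu'(\lambda)=e(\lambda)+\frac1{2\pi i}\int_\Gamma\Omega_1(\lambda,\zeta)K(\zeta)\,d\zeta-\frac1{2\pi i}\int_\Gamma\Omega_2(\lambda,\zeta)\overline{K(\zeta)}\,d\overline\zeta .
\end{equation}
For every $\lambda\in\Gamma$, its jump satisfies
\begin{multline}\label{inteq}
K(\lambda)+\int_\Gamma R(\lambda,\lambda')\Bigl(e(\lambda')+\lim_{\varepsilon\downarrow0}\frac1{2\pi i}\int_\Gamma\Omega_1(\lambda'_\varepsilon,\zeta)K(\zeta)\,d\zeta\\
-\frac1{2\pi i}\int_\Gamma\Omega_2(\lambda',\zeta)\overline{K(\zeta)}\,d\overline\zeta\Bigr)d\lambda'=0,
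\end{multline}
where $\lambda'_\varepsilon=\lambda'(1-\varepsilon(|\lambda'|-1))$. At every $\lambda'\in\Gamma$ the limit exists and the last inner integral converges absolutely.
\end{theorem}

Lemma \ref{kern} and theorem \ref{main} are proved in section \ref{s6}.

\subsection{Solvability of the equation}

\begin{proposition}\label{fred}
Under the assumptions of theorem \ref{main}, equation (\ref{inteq}) has the form $K+A_1K+A_2\overline K=I$. Here $I\in L^2(\Gamma)$, and $A_1,A_2$ are integral operators with kernels in $L^2(\Gamma\times\Gamma)$. The norms of these kernels are $O(\|h\|_{C})$, uniformly for bounded $|x|$ and $\|u\|_{p,2}$.
\end{proposition}

Adding the conjugate equation, we get the Fredholm system of \cite{LNV} in $L^2(\Gamma,\C^2)$:
\begin{equation}\label{sys}
(\Id+A)\begin{pmatrix}K\\ \overline K\end{pmatrix}=\begin{pmatrix}I\\ \overline I\end{pmatrix},\qquad
A=\begin{pmatrix}A_1&A_2\\ \overline{A_2}&\overline{A_1}\end{pmatrix},
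\end{equation}
where $\overline{A_j}f=\overline{A_j\overline f}$. Recall that the regularized determinant $\det_2(\Id+A)$ is an entire function on the Hilbert--Schmidt class, and that it vanishes exactly when $\Id+A$ is not invertible; see \cite[chapter IV]{GK}, \cite[chapter 9]{S}.

\begin{proposition}\label{generic}
Assume (\ref{pot}), $0<\|v\|_\infty\le q$ and $\rho>\rho_1$, and put $s_1=q/\|v\|_\infty$. For $-s_1<s<s_1$, let $\delta(x,s)=\det_2(\Id+A)$, where $A$ corresponds to the data (\ref{hb}) of the potential $sv$. Then $\delta$ is continuous, it is real-analytic in $s$, and $\delta(x,0)=1$. For almost every $s$, system (\ref{sys}) is uniquely solvable for all $x$ in an open set of full measure.
\end{proposition}

These statements correspond to \cite[proposition 4.1, lemma 4.2, proposition 4.2]{LNV} and are proved in section \ref{s7}. For $W=W_0$ they solve problem \ref{pr1} generically, as in \cite{LNV}. System (\ref{sys}) gives $K$, formula (\ref{repr}) gives $\psi$, and the potential equals $(\Delta+E)\psi/\psi$ for large $|\lambda|$.

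\section{Proof of proposition \ref{direct}}\label{s5}

\subsection{The difference of the Green functions}
The following identity is an integrated form of the formulas in \cite[section 3]{N} for the derivatives of $G$ and for its limits at $|\lambda|=1$. It is quicker to prove it directly.

\begin{lemma}\label{green}
For $|\lambda|\ne0,1$,
\begin{equation}\label{GG}
G(x,\lambda)-G^+(x)=\frac1{4\pi}\int_{\gamma_\lambda}e^{ik(\eta)x}\,\frac{d\eta}\eta .
\end{equation}
\end{lemma}

\begin{proof}
A real shift of $\xi$ shows that $-4\pi^2G$ is the integral of $e^{i\xi x}/(\xi^2-E)$ over $\R^2+i\Im k(\lambda)$. Since $\Im k(\lambda^*)=\Im k(\lambda)$, we have $G(x,\lambda^*)=G(x,\lambda)$. Both sides of (\ref{GG}) are also invariant under a simultaneous rotation of $x$ and $\lambda$. So we may assume that $\lambda>1$. Then $k(\lambda)=(\alpha,-i\beta)$, where $\alpha,\beta>0$ and $\alpha^2-\beta^2=E$.

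We compare the Fourier transforms of $G$ and $G^+$ in $x_1$, that is, we integrate first in $\xi_2$. The poles are $\xi_2=\pm\kappa$, where $\kappa=\sqrt{E-\xi_1^2}$ is positive or positive imaginary. The contour for $G^+$ passes below $\kappa$ and above $-\kappa$. The contour for $G$ is the line $\Im\xi_2=-\beta$. It also passes below $\kappa$, and it passes below $-\kappa$ exactly when $|\xi_1|<\alpha$. The residue at $-\kappa$ gives
\[
G(x,\lambda)-G^+(x)=\frac i{4\pi}\int_{-\alpha}^{\alpha}e^{i(\xi_1x_1-\kappa x_2)}\,\frac{d\xi_1}\kappa .
\]
The point $\eta=(\xi_1-i\kappa)/\sqrt E$ traverses $\gamma_\lambda$, with $k(\eta)=(\xi_1,-\kappa)$ and $d\eta/\eta=i\,d\xi_1/\kappa$. This is (\ref{GG}).
\end{proof}

\subsection{The conditions of problem \ref{RH}}
Choose the disc $B$ so that it contains $x$. By (\ref{LS}), $\psi^+$ is holomorphic in $\lambda\ne0$, which gives item 1.

By (\ref{GG}), the operator $G(\lambda)v$ is smooth in $\lambda$. Hence $\psi$ is smooth in $\lambda$ on $\Lambda^-$, and $h$ is continuous. Differentiating (\ref{GG}) at the endpoint $\lambda^*$ gives $\dbar G=\sgn(|\lambda|-1)\,e^{ik(\lambda^*)x}/(4\pi\overline\lambda)$. Therefore (\ref{LS}) and (\ref{hb}) imply
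\[
(\Id-G(\lambda)v)\,\dbar\psi=\frac{\sgn(|\lambda|-1)}{\overline\lambda}\,b(\lambda)\,e^{ik(\lambda^*)\,\cdot}.
\]
Conjugating the Fourier integral for $G$, we find $\overline{G(x,\lambda)}=G(x,\lambda^*)=G(x,\lambda)$. Thus
\[
(\Id-G(\lambda)v)^{-1}e^{ik(\lambda^*)\,\cdot}=\psi(\cdot,\lambda^*)=\overline{\psi(\cdot,\lambda)},
\]
and (\ref{dbarpsi}) follows. The limits in item 2 hold because $M(\lambda)\to0$ as $\lambda\to0,\infty$.

Next, insert (\ref{GG}) into the equation for $\psi$:
\[
(\Id-G^+v)\psi(\cdot,\lambda)=e^{ik(\lambda)\,\cdot}+\pi\int_{\gamma_\lambda}h(\lambda,\eta)\,e^{ik(\eta)\,\cdot}\,\frac{d\eta}\eta .
\]
Applying $(\Id-G^+v)^{-1}$, we obtain
\[
\psi(x,\lambda)=\psi^+(x,\lambda)+\pi\int_{\gamma_\lambda}h(\lambda,\eta)\psi^+(x,\eta)\,\frac{d\eta}\eta .
\]
For $\lambda\in\Gamma$ the path lies in $\Lambda$, apart from its ends. Represent the holomorphic function $h(\lambda,\eta)\psi^+(x,\eta)/\eta$ by Cauchy's formula on $\Gamma$. Since $|\zeta-\eta|^{-1}$ is integrable on $\Gamma\times\gamma_\lambda$, we may interchange the integrals. This gives item 3 with $W=W_0$.

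\subsection{Estimates of the data}\label{s53}
Let $v\ne0$, $s_1=q/\|v\|_\infty\geq1$ and $2<p<4$. Suppose first that $\rho>\rho_1$, so that $M_\rho=\max_{\Lambda^-}M<1$. For the potential $sv$ with $|s|\le s_1$, the Neumann series gives $h=\sum_{n\ge0}s^{n+1}h_n$ and $b=\sum_{n\ge0}s^{n+1}b_n$. The $h_n$ are continuous on $\Gamma\times\Gamma$, and
\[
|h_n|\le c\,(M_\rho/s_1)^n,\qquad |b_n(\lambda)|\le c\,(M(\lambda)/s_1)^n,\qquad b_0(\lambda)=\frac{\widehat v(2\Re k(\lambda))}{4\pi},
\]
where $\widehat v(\xi)=\int e^{i\xi y}v(y)\,dy$.

If $f$ is supported in $\Lambda^-$ and $|f(\lambda^*)|=|f(\lambda)|$, then
\[
\|f/\overline\lambda\|_{p,2}^p=2\int_{|\lambda|>\tau}|f|^p|\lambda|^{p-4}\,dA .
\]
This integral is finite for $f=M=O(|\lambda|^{-1/2})$, because $p<4$. It is also finite for $f=b_0$. Indeed, $\widehat v\in L^2\cap L^\infty$, and the map $\lambda\mapsto2\Re k(\lambda)$ is injective on $|\lambda|>\tau$ with Jacobian $E(1-|\lambda|^{-4})$. Since $M^n\le M_\rho^{n-1}M$ for $n\ge1$, the power series for $h$ and $u$ converge in $C(\Gamma\times\Gamma)$ and in $L_{p,2}$ for $|s|\le s_1$.

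Taking $s=1$ gives $u\in L_{p,2}$. Passing to a smaller admissible $\rho$ changes $u$ only on a compact set on which $b$ is continuous. \qed

\section{Proofs of lemma \ref{kern} and theorem \ref{main}}\label{s6}

\subsection{Two bounds}
Fix $\sigma\in(2,p)$. Let $\mathcal L=L^\sigma(\C)\cap L^{\sigma'}(\C)$, where primes on exponents denote conjugate exponents.

The function $1/\lambda$ is the sum of a function in $L^{\sigma'}$ and a function in $L^\sigma$. Let $a\in\mathcal L$. By H\"older's inequality and the continuity of translations, $\lambda\mapsto a(\cdot)/(\lambda-\cdot)$ is a continuous map $\Ch\to L^1(\C)$ that vanishes at $\infty$, and
\begin{equation}\label{T}
\frac1\pi\int_\C\frac{|a(\eta)|}{|\lambda-\eta|}\,dA(\eta)\le c_2\|a\|_{\mathcal L}.
\end{equation}
Thus $Ta\in C(\Ch)$, $Ta(\infty)=0$ and $\dbar Ta=a$. By the Arzel\`a--Ascoli theorem, $f\mapsto T(a\overline f)$ is compact in $C(\Ch)$.

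Next, put $\varphi(\eta)=\int_\Gamma|\zeta-\eta|^{-1}|d\zeta|$. This function grows logarithmically near $\Gamma$ and is bounded elsewhere. Hence $(1+\varphi)/w\in L^t(\C)$ whenever $0<1/t<1-2/p$. Both $1/\sigma-1/p$ and $1/\sigma'-1/p$ lie in this interval, so H\"older's inequality gives
\begin{equation}\label{phi}
\|(1+\varphi)r\|_{\mathcal L}\le c\,\|r\|_{p,2}.
\end{equation}
In particular, $r\in\mathcal L$.

\subsection{Proof of lemma \ref{kern}}\label{s62}
We begin with the similarity principle. Let $a\in\mathcal L$, $f\in L^{\sigma'}_{\rm loc}$ and $\dbar f=a\overline f$. Then
\begin{equation}\label{sim}
f=H\exp\omega,\qquad H\text{ is entire},\qquad|\omega|\le c_2\|a\|_{\mathcal L}.
\end{equation}
To see this, put $a_1=a\overline f/f$, with $a_1=0$ where $f=0$, and let $\omega=Ta_1$. If $\omega_n$ are mollifications of $\omega$, then $\omega_n\to\omega$ uniformly and
\[
\dbar\bigl(f\exp(-\omega_n)\bigr)=f\exp(-\omega_n)\,(a_1-\dbar\omega_n)\to0\quad\text{in }L^1_{\rm loc}.
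\]
So $f\exp(-\omega)$ is entire, by Weyl's lemma.

(a) Absolute convergence of $Sf$ at one point gives $rf/(1+|\eta|)\in L^1$. Hence $f=Sf$ belongs to $L^{\sigma'}_{\rm loc}$, by Young's inequality, and $\dbar f=r\overline f$. The mean of $|\lambda-\eta|^{-1}$ over the disc $|\lambda|<t$ is at most $c/(t+|\eta|)$. So the mean of $|f|$ over this disc tends to zero as $t\to\infty$. By (\ref{sim}) the same is true of $|H|$, and the mean value property gives $H=0$.

(b) Put $r_\zeta(\eta)=r(\eta)(\zeta-\eta)/(\overline\zeta-\overline\eta)$ for $\zeta\in\C$, and $r_\infty=r$. The operator
\[
S_\zeta Y=T(r_\zeta\overline Y)-T(r_\zeta\overline Y)(\zeta)
\]
is compact in the real Banach space $C(\Ch)$, and $S_\infty=S$. Suppose that $Y=z+S_\zeta Y$ with $z\in\C$. Then $\dbar Y=r_\zeta\overline Y$ and $Y(\zeta)=z$. By Liouville's theorem the function $H$ in (\ref{sim}) is constant, so
\begin{equation}\label{Y}
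\max|Y|\le|z|\exp(2c_2\|r\|_{\mathcal L}).
\end{equation}
Taking $z=0$, we see from the Fredholm alternative that $\Id-S_\zeta$ is invertible. Set
\[
e=(\Id-S_\infty)^{-1}1,\qquad Y_j=(\Id-S_\zeta)^{-1}z_j,\qquad X_j=\frac{Y_j}{\zeta-\lambda},
\]
where $z_1=1/2$ and $z_2=1/(2i)$. The identity
\[
(\zeta-\eta)\Bigl(\frac1{\lambda-\eta}-\frac1{\zeta-\eta}\Bigr)=\frac{\zeta-\lambda}{\lambda-\eta}
\]
shows that $S_\zeta Y_j=(\zeta-\lambda)SX_j$. Hence (\ref{eX}) holds at every $\lambda\ne\zeta$, and (\ref{Y}) gives (\ref{bound}). By dominated convergence, $r_\zeta$ is continuous in $\zeta\in\C$ with values in $\mathcal L$. Therefore $S_\zeta$, $(\Id-S_\zeta)^{-1}$ and $Y_j$ are continuous in $\zeta$ in norm. \qed

\subsection{Proof of theorem \ref{main}}\label{s63}
Let $\nu$ be the complex measure $(2\pi i)^{-1}K(\zeta)\,d\zeta$ on $\Gamma$, and put
\[
\Ca K(\lambda)=\int\frac{d\nu(\zeta)}{\zeta-\lambda},\qquad F_1=\int\Omega_1(\cdot,\zeta)\,d\nu(\zeta),\qquad F_2=\int\Omega_2(\cdot,\zeta)\,d\overline{\nu(\zeta)}.
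\]
Formula (\ref{repr}) says that $\mu'=e+F_1+F_2$ off $\Gamma$.

{\it Step 1.} Since $\mu'$ is bounded, $S\mu'$ is continuous on $\Ch$ and vanishes at $\infty$. By (\ref{dbarmu}), the function $\mu'-S\mu'$ is holomorphic off $\Gamma$, the singularity at $0$ being removable. It equals $1$ at $\infty$, it is continuous up to $\Gamma$ from each side, and its jump is $K$. Adding the Cauchy formulas for the three components of $\Ch\setminus\Gamma$, we get
\begin{equation}\label{one}
\mu'-S\mu'=1+\Ca K\quad\text{off }\Gamma .
\end{equation}

{\it Step 2.} Since $S$ is antilinear, equations (\ref{eX}) give
\begin{equation}\label{Om}
\Omega_1=\frac1{\zeta-\lambda}+S\Omega_2,\qquad\Omega_2=S\Omega_1 .
\end{equation}
Integrate the first identity against $\nu$ and the second against $\overline\nu$. The double integrals converge absolutely for every $\lambda\in\C$, including $\lambda\in\Gamma$. Indeed, by (\ref{bound}), (\ref{T}) and (\ref{phi}) they are majorized by a multiple of
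\begin{equation}\label{ton}
\int_\Gamma\int_\C\frac{|r(\eta)|\,dA(\eta)\,|d\zeta|}{|\lambda-\eta|\,|\zeta-\eta|}=\int_\C\frac{|r(\eta)|\varphi(\eta)}{|\lambda-\eta|}\,dA(\eta)\le c\,\|r\|_{p,2}.
\end{equation}
So Fubini's theorem yields
\begin{equation}\label{two}
F_1=\Ca K+SF_2\quad\text{off }\Gamma,\qquad F_2=SF_1\quad\text{on all of }\C .
\end{equation}
Also $|F_j|\le c\varphi$, so $r\overline{F_j}\in\mathcal L$ by (\ref{phi}). Hence $SF_1$ and $SF_2$ are continuous on $\C$. In particular, so is $F_2$.

{\it Step 3.} By (\ref{eX}), (\ref{one}) and (\ref{two}), the function $f=\mu'-e-F_1-F_2$ satisfies $f=Sf$ off $\Gamma$. Lemma \ref{kern}(a) gives $f=0$ almost everywhere. Then $f=Sf=0$ at every point off $\Gamma$, which is (\ref{repr}).

{\it Step 4.} Let $\lambda'\in\Gamma$. For small $\varepsilon>0$ the point $\lambda'_\varepsilon$ lies in $\Lambda$, where $F_1=\mu^+-e-F_2$. The right side is continuous on $\Lambda\cup\Gamma$. Hence $F_1(\lambda'_\varepsilon)$ has a limit, and the expression in parentheses in (\ref{inteq}) equals $\mu^+(\lambda')$. Thus (\ref{inteq}) is (\ref{jumpmu}). \qed

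\section{Proofs of propositions \ref{fred} and \ref{generic}}\label{s7}

\subsection{Proof of proposition \ref{fred}}
Let $\Ca_+K$ be the boundary value of $\Ca K$ from $\Lambda$. Expansion in Fourier series on the two circles shows that $\Ca_+$ is bounded in $L^2(\Gamma)$. For $\lambda\in\Gamma$ put
\[
N_1f(\lambda)=\frac1{2\pi i}\int_\Gamma S\Omega_2(\lambda,\zeta)f(\zeta)\,d\zeta,\qquad
N_2f(\lambda)=\frac{-1}{2\pi i}\int_\Gamma S\Omega_1(\lambda,\zeta)f(\zeta)\,d\overline\zeta .
\]
Both kernels are majorized by a multiple of the inner integral in (\ref{ton}), which is symmetric in $\lambda$ and $\zeta$. Schur's test and (\ref{ton}) therefore give
\begin{equation}\label{schur}
\|N_j\|_{L^2\to L^2}\le c\,\|r\|_{p,2}\,\sup(|Y_1|+|Y_2|).
\end{equation}
Let $\mathcal R$ be the operator with kernel $R$. By step 2 of subsection \ref{s63}, equation (\ref{inteq}) has the required form with
\begin{equation}\label{A}
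A_1=\mathcal R(\Ca_++N_1),\qquad A_2=\mathcal RN_2,\qquad I=-\mathcal Re .
\end{equation}
For bounded $|x|$, the Hilbert--Schmidt norm of $\mathcal R$ is $O(\|h\|_C)$ by (\ref{Wcond}). Together with (\ref{Y}) and (\ref{schur}), this proves the proposition. \qed

\subsection{Proof of proposition \ref{generic}}
We regard all spaces as real Banach spaces and fix $p\in(2,4)$. The operators $S_\zeta$, $\zeta\in\Gamma$, define a single operator $\mathcal S$ in the space $C(\Gamma;C(\Ch))$. It is a bounded linear function of $r\in L_{p,2}$, and by subsection \ref{s62} the operator $\Id-\mathcal S$ is invertible for every $r$. Inversion is real-analytic, so $Y_1,Y_2$ are real-analytic functions of $r$.

By (\ref{schur}), each $N_j$ is a bounded bilinear function of $r$ and $(Y_1,Y_2)$. By (\ref{A}), the Hilbert--Schmidt operator $A$ is then a real-analytic function of $(R,r)\in L^2(\Gamma\times\Gamma)\times L_{p,2}$. The same is true of $\det_2(\Id+A)$.

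By subsection \ref{s53}, the pair $(R,r)$ corresponding to $sv$ is a convergent power series in $s$ that vanishes at $s=0$. It is continuous in $(x,s)$ by dominated convergence. This gives the stated properties of $\delta$. The zero set of $\delta$ is therefore closed, and its section at each fixed $x$ is discrete. By Fubini's theorem, its section at almost every $s$ is a closed null set in $\R^2$. \qed

\begin{thebibliography}{99}
\bibitem{A} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.
\bibitem{Be} L. Bers, Theory of Pseudo-Analytic Functions, New York University, 1953.
\bibitem{B} A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.
\bibitem{CW} C. I. C\^arstea, J.-N. Wang, Uniqueness for the inverse Schr\"odinger problem in the plane with $L^p$ potentials, $p>1$, arXiv:2609.28046.
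\bibitem{Fa} L. D. Faddeev, Increasing solutions of the Schr\"odinger equation, Soviet Phys. Dokl. 10 (1966), 1033--1035.
\bibitem{Fe} A. Feizmohammadi, The planar Calder\'on problem for $L^p$ potentials, arXiv:2609.28047.
\bibitem{GK} I. C. Gohberg, M. G. Krein, Introduction to the Theory of Linear Nonselfadjoint Operators, Amer. Math. Soc., 1969.
\bibitem{GM} P. G. Grinevich, S. V. Manakov, Inverse scattering problem for the two-dimensional Schr\"odinger operator, the $\dbar$-method and nonlinear equations, Funct. Anal. Appl. 20 (1986), 94--103.
\bibitem{Ka} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, Comm. Pure Appl. Math. 12 (1959), 403--425.
\bibitem{LNV} E. L. Lakshtanov, R. G. Novikov, B. R. Vainberg, A global Riemann--Hilbert problem for two-dimensional inverse scattering at fixed energy, Rend. Istit. Mat. Univ. Trieste 48 (2016), 21--47; arXiv:1509.06495.
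\bibitem{LV} E. Lakshtanov, B. Vainberg, Recovery of $L^p$-potential in the plane, arXiv:1608.05807.
\bibitem{M} S. V. Manakov, The inverse scattering transform for the time-dependent Schr\"odinger equation and Kadomtsev--Petviashvili equation, Physica D 3 (1981), 420--427.
\bibitem{N} R. G. Novikov, The inverse scattering problem on a fixed energy level for the two-dimensional Schr\"odinger operator, J. Funct. Anal. 103 (1992), 409--463.
\bibitem{S} B. Simon, Trace Ideals and Their Applications, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{V} I. N. Vekua, Generalized Analytic Functions, Pergamon Press, 1962.
\end{thebibliography}

\end{document}
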